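\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\OH}{\mathrm{O}_{\mathrm{Hdg}}}
\newcommand{\OP}{\mathrm{O}^{+}_{\mathrm{Hdg}}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\begin{document}

\title{Hodge isometries and the ample cone of surfaces with $K^2=p_g=1$}
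\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duque Franco, Liendo and Montero classified the minimal surfaces of general type with $K^2=p_g=1$ and $72$ automorphisms. For the one-parameter family $X_r$ in their list, they gave a lower bound for the number of Hodge isometries, and they asked whether those preserving the ample cone all come from automorphisms. We determine the group of Hodge isometries of every surface in the list. For $X_r$ its order is $95\,551\,488$, or three times this number if $r^3=1$. We then show that the answer to their question depends on $r$: it is negative for every transcendental $r$, and positive when $r$ is a root of an explicit quintic. Finally, we prove that the Torelli principle for automorphisms fails for every surface with $K^2=p_g=1$ that has a nontrivial automorphism.
\end{abstract}
\maketitle

\section*{Introduction}

The Torelli principle for automorphisms predicts that every symmetry of the polarized Hodge structure of a variety comes, up to sign, from the variety itself. For K3 surfaces the correct statement involves positivity: the automorphisms are the Hodge isometries that preserve the ample cone \cite{PSS71,BR75}. This paper examines both statements for a minimal complex surface of general type $S$ with $K^2=p_g=1$. Let $L=K^\perp\subset\HH^2(S,\ZZ)$ and let $\OH(L)$ be the group of Hodge isometries of $L$. Its elements extend to $\HH^2(S,\ZZ)=\ZZ K\oplus L$ by fixing $K$, and we write $\OP(L)$ for the subgroup preserving the ample cone. A \emph{root} is a class of square $-2$ in $N=\NS(S)\cap L$. The reflections in the roots generate a normal subgroup $W$ of $\OH(L)$.

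Duque Franco, Liendo and Montero proved that $|\Aut(S)|\leq72$, with equality exactly when the canonical model of $S$ is one of the following surfaces in $\PP(1,2,2,3,3)$ \cite[Theorem~A]{DLM26}:
\begin{align*}
X_{2D_4}&\colon\quad z_3^2+x_0^6+y_1^3+y_2^3=z_4^2+y_1^3-y_2^3=0,\\
X_{3A_2}&\colon\quad z_3^2+x_0^6+y_1^3-y_2^3=z_4^2+x_0^6+y_1^3+y_2^3=0,\\
X_r&\colon\quad z_3^2+rx_0^6+y_1^3-r^2y_2^3=z_4^2+x_0^6+y_1^3-y_2^3=0,\qquad r\in\CC\smallsetminus\{0,\pm1\}.
\end{align*}
On the smooth surfaces $X_r$ they found a root system of type $2A_2+2D_4$. They deduced that $|\OH(L)|\geq47\,775\,744$, and that $\Aut(X_r)$ has index at least $331\,776$ in $\OH(L)/\{\pm1\}$ \cite[Theorem~B]{DLM26}. Our first result gives the exact values for every $r$, and covers the two singular models as well.

\begin{introthm}\label{thm:A}
Let $S$ be a minimal surface of general type with $K^2=p_g=1$ and $|\Aut(S)|=72$. Its root system and the order of $\OH(L)$ are as follows.
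\begin{center}
\begin{tabular}{lll}
\toprule
canonical model & roots & $|\OH(L)|$\\
\midrule
$X_r$, \ $r^3\neq1$ & $3A_2+2D_4$ & $12\,|W|=95\,551\,488$\\
$X_r$, \ $r^3=1$ & $3A_2+2D_4$ & $36\,|W|=286\,654\,464$\\
$X_{2D_4}$ & $2A_2+D_4+E_8$ & $12\,|W|$\\
$X_{3A_2}$ & $A_2+2D_4+E_6$ & $12\,|W|$\\
\bottomrule
\end{tabular}
\end{center}
If $r^3\neq1$, then $\OH(L)=W\cdot\Aut(X_r)$, and the indices of $\Aut(X_r)$ in $\OH(L)$ and in $\OH(L)/\{\pm1\}$ are $1\,327\,104$ and $663\,552$. If $r^3=1$, both indices are three times as large.
\end{introthm}

These surfaces are bidouble covers of the plane, branched along a line and two cubics. We deduce Theorem~\ref{thm:A} from an integral Hodge isometry between $L$ and a sublattice of the cohomology of an explicit elliptic K3 surface (Theorem~\ref{thm:K3}). The relation between such covers and K3 surfaces goes back to Kunev and Todorov (see \cite{Tod80}), and it was developed by Morrison \cite{Mor87,Mor88}, who also studied K3 surfaces with the same transcendental lattice as a given surface with $p_g=1$. See \cite{GP22} for other bidouble covers. Our K3 surface is a quadratic twist. Twists play a similar role for surfaces with $p_g=q=1$ in \cite{PEE26}.

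The paper \cite{DLM26} closes with the question of whether $\Aut(X_r)=\OP(L)$. Both answers occur. Let $\omega$ be a primitive cube root of unity, and put
\[P(r)=(3r+1)^3(r+1)^2+108\,r^3.\]
This polynomial does not vanish at $0$ or $\pm1$.

\begin{introthm}\label{thm:B}
For $r\in\CC\smallsetminus\{0,\pm1\}$ let $i(r)=[\OP(L):\Aut(X_r)]$.
\begin{enumerate}
\item The index $i(r)$ divides $18$.
\item If $X_r$ has Picard number $17$, then $i(r)$ is divisible by the degree of $\QQ(\omega,\sqrt[3]{r},\sqrt[3]{4r+4})$ over $\QQ(\omega,r)$. In particular, $i(r)\in\{9,18\}$ for every transcendental $r$.
\item If $P(r)=0$, then $\Aut(X_r)=\OP(L)$.
\end{enumerate}
\end{introthm}

Thus the analogue of the strong Torelli theorem fails for all but countably many members of the family, and holds for some members. We do not decide between the values $9$ and $18$ in (2). The extra isometries come from Galois conjugation, whose invariance of the ample cone is a standard fact. The upper bounds come from an arrangement of $33$ lines in the plane: each root gives a curve of arithmetic genus one lying over one of these lines, and the ample cone detects when three of these curves have a common point.

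Our last result extends the failure of the Torelli principle from the surfaces $X_r$ to all surfaces with symmetry.

\begin{introthm}\label{thm:C}
Let $S$ be a minimal surface of general type with $K^2=p_g=1$ and $\Aut(S)\neq1$. Then the map $\Aut(S)\to\OH(L)/\{\pm1\}$ is not surjective.
\end{introthm}

The hypothesis cannot be dropped. The period map is dominant \cite{Cat80}, so $\OH(L)=\{\pm1\}$ for a very general $S$. For $K$ ample, the automorphisms of these surfaces and their action on cohomology were studied by Usui \cite{Usu81}. We give directly the short case analysis that we need.

Section~\ref{sec:prelim} collects the results we use from \cite{Cat80,DLM26} and relates roots to curves. Section~\ref{sec:K3} describes the Hodge structure of a bidouble cover. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:hodge}, \ref{sec:ample} and~\ref{sec:all}, respectively.

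\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a minimal complex surface of general type with $K^2=p_g=1$ and $X$ is its canonical model. The variables $x_0,y_1,y_2,z_3,z_4$ have weights $1,2,2,3,3$, and $y_0=x_0^2$. Automorphisms act on cohomology by pull-back. The lattice $L$ is even and unimodular of signature $(2,18)$, and $N$ is negative definite.

\begin{theorem}[Catanese {\cite{Cat80}, see \cite[Theorem~1.1]{DLM26}}]\label{thm:cat}
The surface $S$ is simply connected. Its canonical ring is $\CC[x_0,y_1,y_2,z_3,z_4]/(f,g)$, with
\[f=z_3^2+x_0z_4\,a-F,\qquad g=z_4^2+x_0z_3\,b-G,\]
where $a,b$ are linear forms and $F,G$ are cubic forms in $y_0,y_1,y_2$. The binary forms $C=F(0,y_1,y_2)$ and $D=G(0,y_1,y_2)$ are nonzero and coprime, and $X$ lies in the smooth locus of $\PP(1,2,2,3,3)$.
\end{theorem}

If $a=b=0$, we call $X$ a \emph{bidouble cover}. The involutions $\varepsilon_1\colon z_3\mapsto-z_3$ and $\varepsilon_2\colon z_4\mapsto-z_4$ then generate a group $V$ of order four with $X/V=\PP^2$. We put $\varepsilon=\varepsilon_1\varepsilon_2$.

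\begin{notation}\label{not:Xr}
Put $c=1/(r+1)$ and $d=r/(r+1)$. After rescaling the variables, the equations of $X_r$ become
\[z_3^2=F=y_0^3-cy_1^3-dy_2^3,\qquad z_4^2=G=y_0^3-dy_1^3-cy_2^3.\]
We use this model from now on. Let $\sigma_i$ be the automorphism $y_i\mapsto\omega y_i$ for $i=1,2$, and let $\sigma=\sigma_1\sigma_2^{-1}$. Let $\iota$ be the involution exchanging $y_1$ with $y_2$ and $z_3$ with $z_4$. On $\HH^{2,0}(X_r)$, which is spanned by a residue, $\sigma_i$ acts by $\omega$ and $\varepsilon_i$ acts by $-1$.
\end{notation}

We shall use the following results of \cite{DLM26}.

\begin{proposition}\label{prop:DLM}
\begin{enumerate}
\item The coordinates in Theorem~\ref{thm:cat} can be chosen so that every automorphism fixes $x_0$ and acts on $(y_1,y_2)$ by a matrix $A$. It either multiplies $z_3,z_4$ by scalars $\mu,\nu$ and $f,g$ by $\mu^2,\nu^2$ (first kind), or exchanges $z_3$ with $z_4$ and $f$ with $g$ up to scalars (second kind). For the second kind $A$ is not scalar. The scalar matrices $A$ that occur form a group of order at most three.
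\item The group $\Aut(X_r)$ is generated by $\sigma_1,\sigma_2,\varepsilon_1,\varepsilon_2,\iota$. It acts faithfully on $L$, and its image does not contain $-1$.
\item For $X_r$, the invariant lattices $L^{\varepsilon_1}$ and $L^{\varepsilon_2}$ are isometric to $D_4(-1)$.
\item The surface $X_r$ has Picard number $17$ for all but countably many $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
In \cite{DLM26}, (1) is Proposition~1.4 with Lemmas~1.6 and~2.2, (2) is Propositions~3.4 and~5.2, (3) is Lemma~5.6, and (4) is Corollary~4.13.
\end{proof}

When $K$ is ample, every root is represented by a curve. We call $K\cdot E$ the \emph{degree} of a curve $E$.

\begin{lemma}\label{lem:roots}
Assume that $K$ is ample.
\begin{enumerate}
\item For each root $v$, the system $|K+v|$ has a unique member $E_v$. The map $v\mapsto E_v$ is a bijection onto the set of integral curves of degree one and arithmetic genus one.
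\item Let $y$ be a form of degree two not divisible by $x_0$, and let $z$ be a form of degree three not divisible by $x_0$. If the ideal $(y,z)$ contains a nonzero linear combination of $f$ and $g$, then $X\cap\{y=z=0\}$ is one of the curves $E_v$.
\item If $X$ is a bidouble cover, then every root is an eigenvector of $V$, and $E_v+E_{-v}$ is the preimage of a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\chi(K+v)=1$. Also $h^2(K+v)=h^0(-v)=0$, because $K\cdot v=0$. So $K+v$ is effective. A member has degree one, hence is integral. Its square is $-1$, so it is unique and has arithmetic genus one. The converse follows from adjunction.

(2) The intersection is a sextic in the smooth locus of $\{y=z=0\}\simeq\PP(1,2,3)$. It has degree one and arithmetic genus one.

(3) The divisor $E_v+E_{-v}$ lies in $|2K|$, which is spanned by $y_0,y_1,y_2$. It is therefore the preimage of a line, and it is $V$-invariant.
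\end{proof}

\section{The Hodge structure of a bidouble cover}\label{sec:K3}

In this section $X$ is a bidouble cover. We identify $L$ with a sublattice of the cohomology of a K3 surface, and we read off $\OH(L)$ from the Torelli theorem for that surface. For the standard facts on elliptic surfaces we refer to \cite{SS19}.

The Jacobian of the cubic $u_1F+u_2G=0$ has an equation $\sy^2=\sx^3+A_4(u)\sx+A_6(u)$. Here $A_4$ and $A_6$ are constant multiples of the Aronhold invariants, of degrees four and six in $u=(u_1,u_2)$ \cite{ARVT05}. Consider the quadratic twist
\begin{equation}\label{eq:twist}
\sy^2=\sx^3+(u_1u_2)^2A_4(u)\,\sx+(u_1u_2)^3A_6(u).
\end{equation}
Assume that this Weierstrass model has at most rational double points. Its minimal resolution $Z$ is then an elliptic K3 surface with a zero section $o$. The classes of $o$ and of a fibre span a hyperbolic plane $U$, and we put $M=U^\perp\subset\HH^2(Z,\ZZ)$. The roots of $M\cap\NS(Z)$ form the root system whose simple roots are the fibre components disjoint from $o$.

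\begin{theorem}\label{thm:K3}
There is a Hodge isometry $L\simeq M$.
\end{theorem}

\begin{proof}
Suppose first that $(F,G)$ is general. Then $X$ is smooth, the two cubics are smooth and transversal, and all members of their pencil are integral. The only reducible fibres of $Z$ are two fibres of type $I_0^*$.

\emph{Step 1: two copies of $D_4\oplus D_4$.} Smooth bidouble covers form a connected family. By Proposition~\ref{prop:DLM}(3), $L^{\varepsilon_1}$ and $L^{\varepsilon_2}$ are therefore isometric to $D_4(-1)$. They are of type $(1,1)$. Since $L^V=0$, they are orthogonal to each other, and their sum $R_X$ has orthogonal complement $L^\varepsilon$. Let $R_Z\subset M$ be the lattice $D_4(-1)^{\oplus2}$ coming from the reducible fibres, and let $M'$ be its orthogonal complement in $M$.

A nonzero class in the discriminant group of $D_4(-1)$ is represented by a vector of square $-1$. Hence every proper even overlattice of $D_4(-1)^{\oplus2}$ contains a vector $(x,x')$ with $x^2=x'^2=-1$. In $L$ such a vector would be a root that is not an eigenvector of $\varepsilon_1$, which contradicts Lemma~\ref{lem:roots}(3). In $M$ it would be a root outside $R_Z$. So $R_X$ and $R_Z$ are primitive, and both $L^\varepsilon$ and $M'$ have rank $12$ and discriminant $16$.

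\emph{Step 2: a Hodge isometry $L^\varepsilon\simeq M'$.} The quotient $X/\varepsilon$ is the double plane branched along $FG=0$, which has nine nodes. Let $Y$ be its minimal resolution. It is a K3 surface, and it is the double cover of the rational elliptic surface of the pencil, branched along two smooth fibres. Let $j$ be the covering involution. Its fixed locus consists of two elliptic curves, so its invariant lattice is $U_Y\oplus E_8(-2)$ \cite{Nik83}. Here $U_Y$ is spanned by a fibre and by the section lying over one of the base points. The orthogonal complement $T$ of the invariant lattice has rank $12$ and discriminant $2^8$. Its dual $T^*$ is the orthogonal projection of $\HH^2(Y,\ZZ)$ to $T\otimes\QQ$, and $T^*(2)$ has discriminant $2^{12-8}=16$.

Let $\widetilde X$ be the blow-up of $X$ at the nine points over the base points, with exceptional curves $e_i$. Let $\pi\colon\widetilde X\to Y$ be the double cover. Then $\pi^*$ maps the $j$-invariant classes onto the rational span of $K$ and the $e_i$, and it maps $T$ into $L^\varepsilon$. We have an orthogonal decomposition $\HH^2(\widetilde X,\ZZ)=\ZZ K\oplus\bigoplus\ZZ e_i\oplus L$. If $t\in T^*$ is the projection of an integral class $x$, then $\pi^*t$ is the $L$-component of $\pi^*x$, so it is integral. Thus $\pi^*$ embeds $T^*(2)$ isometrically in $L^\varepsilon$. The discriminants agree, so this embedding is onto.

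All fibres of $Y$ are irreducible, so the fibrewise inversion acts as $-1$ on $U_Y^\perp$. Its composite $\eta$ with $j$ is an involution with eight fixed points, and $Z$ is the minimal resolution of $Y/\eta$. Let $\rho\colon\widetilde Y\to Z$ be the double cover obtained by blowing up these points. Every $t\in T^*$ has the form $(x+\eta^*x)/2$ with $x\in U_Y^\perp$, so $\rho_*t=\rho_*x$ is integral. The pull-backs to $\widetilde Y$ of $o$ and of the fibre components of $Z$ are rational combinations of $U_Y$ and of exceptional curves. Hence $\rho_*t\in M'$. As $T$ is fixed by $\eta$, the map $\rho_*$ multiplies its form by two. Comparing discriminants again, we get $\rho_*\colon T^*(2)\simeq M'$. Both $\pi^*$ and $\rho_*$ respect the Hodge structures.

\emph{Step 3: gluing.} The lattices $L$ and $M$ are unimodular. The isometry $L^\varepsilon\simeq M'$ therefore induces an isometry between the discriminant forms of $R_X$ and $R_Z$. By \cite[Corollary~1.5.2]{Nik80}, it extends to $L\simeq M$ provided that this isometry lifts to $R_X\simeq R_Z$. The discriminant form of $D_4(-1)^{\oplus2}$ has six elements of odd square, namely the nonzero elements of the two summands. Two distinct ones lie in the same summand if and only if they are not orthogonal. So its isometry group is $\mathfrak S_3\wr\mathfrak S_2$, which is realized by diagram automorphisms. The extension is a Hodge isometry, since $R_X$ and $R_Z$ are of type $(1,1)$.

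\emph{Step 4: specialization.} For arbitrary $(F,G)$, choose a deformation $(F_s,G_s)$ over a disc which is general for $s\neq0$. After shrinking the disc and making a finite base change, both the canonical models and the models \eqref{eq:twist} admit simultaneous resolutions \cite{Art74}. We may then identify the lattices $L_s$ with $L$ and $M_s$ with $M$. There are only countably many isometries $L\to M$. One of them therefore matches the two lines $\HH^{2,0}$ for uncountably many $s$. These lines vary holomorphically, so it matches them for $s=0$ too.
\end{proof}

Let $\Aut(Z,o)$ be the group of automorphisms of $Z$ preserving the fibration and the section $o$. We allow them to act nontrivially on the base.

\begin{corollary}\label{cor:K3}
The root system of $S$ is that of the reducible fibres of $Z$, and $\OH(L)\simeq W\rtimes\Aut(Z,o)$.
\end{corollary}

\begin{proof}
We identify $L$ with $M$. Extend $h\in\OH(M)$ by the identity on $U$. There is a unique $w\in W$ such that $wh$ permutes the simple roots. Let $x$ be the rational combination of the simple roots having intersection one with each of them, and let $\mathfrak f$ be the class of a fibre. For $n\gg m\gg0$ the class $n\mathfrak f+mo+x$ is ample, and it is fixed by $wh$. By the strong Torelli theorem \cite{PSS71,BR75}, $wh$ is induced by a unique automorphism, which lies in $\Aut(Z,o)$. Conversely, $\Aut(Z,o)$ fixes $U$ and permutes the simple roots.
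\end{proof}

\section{Hodge isometries of the extremal surfaces}\label{sec:hodge}

We now apply Corollary~\ref{cor:K3} to the surfaces with $72$ automorphisms. We also write down the curves $E_v$ on $X_r$, which are needed in Section~\ref{sec:ample}.

For these surfaces $u_1F+u_2G=\sum\ell_i(u)y_i^3$ with $\ell_i$ linear. The Jacobian of this cubic is $\sy^2=\sx^3-432(\ell_0\ell_1\ell_2)^2$, so \eqref{eq:twist} can be written as
\[\sy^2=\sx^3+B,\qquad B=(u_1u_2)^3(\ell_0\ell_1\ell_2)^2.\]
In the coordinate $t=u_1/u_2$, the divisor of $B$ is
\begin{align*}
3[0]+3[\infty]+2[-1]+2[-r]+2[-1/r]&\qquad\text{for }X_r,\\
5[0]+3[\infty]+2[1]+2[-1]&\qquad\text{for }X_{2D_4},\\
3[0]+3[\infty]+4[-1]+2[1]&\qquad\text{for }X_{3A_2}.
\end{align*}
Zeros of order $2,3,4,5$ give rational double points of type $A_2,D_4,E_6,E_8$. So Corollary~\ref{cor:K3} applies, and the root systems are those of Theorem~\ref{thm:A}. Moreover, there is an exact sequence
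\begin{equation}\label{eq:seq}
1\to\mu_6\to\Aut(Z,o)\to H\to1,
\end{equation}
where $H\subset\operatorname{PGL}_2(\CC)$ is the stabilizer of the divisor of $B$. The subgroup $\mu_6$ acts faithfully on $\HH^{2,0}(Z)$.

\begin{lemma}\label{lem:H}
The group $H$ has order two, except for $X_r$ with $r^3=1$, where it has order six.
\end{lemma}

\begin{proof}
For $X_{2D_4}$ and $X_{3A_2}$, the group $H$ fixes two points and permutes two others. It is generated by $t\mapsto-t$ and by $t\mapsto1/t$, respectively. For $X_r$, it acts faithfully on the three double zeros, and it contains $t\mapsto1/t$. An element of order three must fix $0$ and $\infty$. One exists if and only if multiplication by $\omega$ preserves $\{1,r,1/r\}$, that is, if and only if $r^3=1$.
\end{proof}

Thus $X_r$ has exactly $66$ roots. Table~\ref{tab:curves} lists $42$ curves on $X_r$, in the chart $x_0=1$. We write $\Psi'$ for the image of the set $\Psi$ under $\iota$, which gives $24$ more. The curves of $\Psi$ and $\Psi'$ lie over tangent lines to the two cubics, and we call them \emph{flex} or \emph{ordinary} as indicated.

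\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & line in $\PP^2$ & second equation & parameters\\
\midrule
$\Phi_0$ & $y_1=\xi y_2$ & $z_3=\pm z_4$ & $\xi^3=1$\\
$\Phi_1$ & $y_1=\xi$ & $z_3=\pm\sqrt r\,z_4$ & $\xi^3=1$\\
$\Phi_2$ & $y_2=\xi$ & $z_4=\pm\sqrt r\,z_3$ & $\xi^3=1$\\
$\Psi$, flex & $y_2=my_1$ & $z_3=\pm1$ & $m^3=-1/r$\\
$\Psi$, ordinary & $py_1+qy_2=1$ & $z_3=\pm\sqrt{-3}\,(py_1-qy_2)$ & $p^3=c/4,\ q^3=d/4$\\
\bottomrule
\end{tabular}
\medskip
\caption{The curves $E_v$ on $X_r$, apart from those of $\Psi'=\iota\Psi$.}\label{tab:curves}
\end{table}

\begin{lemma}\label{lem:table}
These $66$ curves are the curves $E_v$. The corresponding sets of roots $\Phi_0,\Phi_1,\Phi_2$ are the components of type $A_2$, and $\Psi,\Psi'$ are the components of type $D_4$. The flex roots of $\Psi$, and those of $\Psi'$, form subsystems of type $A_2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:roots}(2) applies to the first three rows because
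\[F-G=(d-c)(y_1^3-y_2^3),\qquad F-rG=(1-r)(y_0^3-y_1^3),\qquad G-rF=(1-r)(y_0^3-y_2^3).\]
It applies to the fourth row because $F=y_0^3$ on the line. For the fifth row, use the identity $4(s^3+t^3)=(s+t)^3+3(s+t)(s-t)^2$ with $s=py_1$ and $t=qy_2$.

The $24$ roots of $\Psi$ are fixed by $\varepsilon_2$, so they are the roots of $L^{\varepsilon_2}\simeq D_4(-1)$. Likewise $\Psi'$ is the root system of $L^{\varepsilon_1}$. The roots of the $\Phi_i$ are fixed by $\varepsilon$, so they are orthogonal to $\Psi$ and $\Psi'$. In each of the first four rows, the three curves with a given sign add up to the divisor in $|3K|$ cut out by the second equation. The three roots thus have sum zero, and with their negatives they form a system of type $A_2$.
\end{proof}

From now on we identify $\Aut(X_r)$ with its image in $\OH(L)$.

\begin{proposition}\label{prop:WAut}
We have $W\cap\Aut(X_r)=\langle\sigma,\varepsilon\rangle\simeq\ZZ/6\ZZ$. The group $W\cdot\Aut(X_r)$ is the stabilizer of $\Phi_0$ in $\OH(L)$, and its order is $12\,|W|$.
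\end{proposition}

\begin{proof}
The group $H$ acts faithfully on the three components of type $A_2$. By \eqref{eq:seq}, $W$ therefore consists of the Hodge isometries that preserve each $\Phi_i$ and act trivially on $\HH^{2,0}$. The elements of the second kind exchange $\Phi_1$ and $\Phi_2$. Those of the first kind preserve each $\Phi_i$, and the ones acting trivially on $\HH^{2,0}$ form the group $\langle\sigma,\varepsilon\rangle$. Hence $|W\cdot\Aut(X_r)|=72\,|W|/6$. This group stabilizes $\Phi_0$. The stabilizer of $\Phi_0$ has order at most $6\cdot2\cdot|W|$ by \eqref{eq:seq}, so the two groups coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The root systems were found above. Corollary~\ref{cor:K3} and \eqref{eq:seq} give $|\OH(L)|=6\,|H|\,|W|$, and $|H|$ is given by Lemma~\ref{lem:H}. For $X_r$ we have $|W|=6^3\cdot192^2=7\,962\,624$. The remaining assertions follow from Propositions~\ref{prop:WAut} and~\ref{prop:DLM}(2).
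\end{proof}

\section{The ample cone of $X_r$}\label{sec:ample}

In this section $X=X_r$ and $W^+=W\cap\OP(L)$. We first show that $\OP(L)$ preserves the incidences among the curves of Table~\ref{tab:curves}, which bounds it from above. We then construct elements of $W^+$ by Galois conjugation, and finally we treat the roots of $P$.

We call three pairwise orthogonal roots $\alpha,\beta,\gamma$ \emph{concurrent} if $E_\alpha$, $E_\beta$ and $E_\gamma$ have a common point. The next lemma is the link between this notion and the ample cone.

\begin{lemma}\label{lem:conc}
Three pairwise orthogonal roots $\alpha,\beta,\gamma$ are concurrent if and only if the class $\Delta=2K+\alpha+\beta-\gamma$ is effective. Every element of $\OP(L)$ sends concurrent triples to concurrent triples.
\end{lemma}

\begin{proof}
Put $E=E_\alpha$. The class $\Delta-E=K+\beta-\gamma$ is not effective. Indeed, a member would be an integral curve different from $E_\beta$ and having intersection $-1$ with it. Moreover $\chi(\Delta-E)=0$ and $h^2(\Delta-E)=h^0(\gamma-\beta)=0$. So $\Delta-E$ has no cohomology, and $\HH^0(X,\Delta)\simeq\HH^0(E,\cO_E(\Delta))$.

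By adjunction, $\cO_E(2K+\alpha)=\omega_E$ is trivial. The curves $E_\beta$ and $E_\gamma$ each have intersection one with $E$, so they meet it at smooth points $Q_\beta$ and $Q_\gamma$. Hence $\cO_E(\Delta)=\cO_E(Q_\beta-Q_\gamma)$. As $E$ is integral of arithmetic genus one, this bundle has a section if and only if $Q_\beta=Q_\gamma$. This proves the first assertion.

Let $h\in\OP(L)$, and suppose that $\Delta$ is effective. We must show that $h(\Delta)$ is effective. Since $\Delta$ has degree two and square $-2$, a member is either integral or a sum of two curves of degree one. By adjunction and the Hodge index theorem, a curve of degree one has class $K$, or class $K+v$ with $v$ a root, or square $-3$. In the first two cases its image under $h$ is effective by Lemma~\ref{lem:roots}(1).

It remains to treat an integral curve $\Gamma$ with $(K\cdot\Gamma,\Gamma^2)=(1,-3)$ or $(2,-2)$. Such a curve spans an extremal ray of the closed cone of curves, and $h$ preserves this cone. An extremal ray of negative square contains the class of an integral curve \cite[Lemma~6.2]{Deb01}. The class $h(\Gamma)$ is primitive, so this curve has class $n\,h(\Gamma)$ for an integer $n\geq1$. Adjunction gives $n^2\Gamma^2+nK\cdot\Gamma\geq-2$, which forces $n=1$.
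\end{proof}

The $33$ lines under the curves $E_v$ correspond to the pairs $\pm v$, so $\OH(L)$ permutes them. Three lines from three different components have a common point if and only if the roots are concurrent for some choice of signs. Hence $\OP(L)$ also preserves the concurrency of such lines.

We now compute the incidences that we need. For $\alpha\in\Phi_0$, with $E_\alpha=\{y_1=\xi y_2,\ z_3=\pm z_4\}$, let $\iota_\alpha$ be the involution
\[(y_1,y_2,z_3,z_4)\mapsto(\xi y_2,\ \xi^{-1}y_1,\ \pm z_4,\ \pm z_3).\]
It fixes $E_\alpha$ pointwise and exchanges $\Psi$ with $\Psi'$.

\begin{lemma}\label{lem:Phi0}
Let $\alpha\in\Phi_0$ and $\beta\in\Psi$. If $\beta$ is ordinary, then $\iota_\alpha\beta$ is the only root of $\Psi'$ concurrent with $\alpha$ and $\beta$. If $\beta$ is a flex root, then there are exactly three such roots. The same holds with $\Psi$ and $\Psi'$ exchanged.
\end{lemma}

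\begin{proof}
The group $\langle\sigma_1,\varepsilon_1\rangle$ is transitive on $\Phi_0$, so we may assume that $\iota_\alpha=\iota$. Each curve of $\Psi$ meets $E_\alpha$ in one point. The flex curves meet it at $y_1=y_2=0$, $z_3=z_4=\pm1$, with three curves through each of these two points. The ordinary curves meet it at
\[y_1=y_2=\frac1{p+q},\qquad z_3=z_4=\pm\sqrt{-3}\,\frac{p-q}{p+q}.\]
Here $p+q\neq0$ because $p^3+q^3=1/4$, and $p^3\neq q^3$ because $r\neq1$. Suppose that $p+q=\omega^ip+\omega^jq$ with $(i,j)\not\equiv(0,0)$ modulo $3$. Then $i$ and $j$ are both nonzero. If $i\equiv j$ we get $p+q=0$, and otherwise we get $p^3=q^3$. So these $18$ points are distinct, and they differ from the first two. The lemma follows on applying $\iota$.
\end{proof}

For $\Phi_1$ the situation depends on $r$, and this is where $P$ appears.

\begin{lemma}\label{lem:Phi1}
If $P(r)\neq0$, then a line of $\Phi_1$, a flex line of $\Psi$ and a line of $\Psi'$ never have a common point. If $P(r)=0$, then there are $A,B\in\CC^\times$ with the following property: the ordinary line $qy_1+py_2=1$ of $\Psi'$ passes through the intersection of $y_1=\xi$ and $y_2=my_1$ if and only if $\xi=A/q$ and $m=Bq/(Ap)$.
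\end{lemma}

\begin{proof}
The flex lines of $\Psi$ meet those of $\Psi'$ only at $y_1=y_2=0$, since $r^2\neq1$. This point lies on no line of $\Phi_1$. For an ordinary line of $\Psi'$ the condition is $A+B=1$, where $A=\xi q$ and $B=\xi mp$. These numbers satisfy
\[A^3=\frac r{4(r+1)},\qquad B^3=-\frac1{4r(r+1)}.\]
The product of $1-A-B$ over the nine choices of cube roots is
\[(1-A^3-B^3)^3-27A^3B^3=\frac{P(r)}{64r^3(r+1)^2}.\]
It remains to see that at most one choice gives $A+B=1$. Suppose that also $\omega^iA+\omega^jB=1$ with $(i,j)\not\equiv(0,0)$. Then $\{i,j\}=\{1,2\}$, and solving gives $A^3=B^3=-1$. This requires both $r=-4/5$ and $r^2=-1$, which is absurd.
\end{proof}

These two lemmas give an upper bound valid for every $r$.

\begin{proposition}\label{prop:upper}
We have $\OP(L)=W^+\cdot\Aut(X_r)$, so that $i(r)=|W^+|/6$. The order of $W^+$ divides $108$.
\end{proposition}

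\begin{proof}
We first check that $\OP(L)$ stabilizes $\Phi_0$. If $r^3\neq1$, this holds for all of $\OH(L)$ by Theorem~\ref{thm:A}. Suppose that $r^3=1$. Then $|(3r+1)^3(r+1)^2|=7^{3/2}<108$, so $P(r)\neq0$. By Lemmas~\ref{lem:conc}, \ref{lem:Phi0} and~\ref{lem:Phi1}, no element of $\OP(L)$ sends $\Phi_0$ to $\Phi_1$. Composing with $\iota$ shows the same for $\Phi_2$. The first assertion now follows from Proposition~\ref{prop:WAut}.

The group $W(A_2)=\mathfrak S_3$ acts faithfully on the three lines of each $\Phi_i$. Index the lines of each $\Phi_i$ by $\ZZ/3\ZZ$, writing $\xi=\omega^{k_i}$. Three lines, one from each $\Phi_i$, have a common point if and only if
\begin{equation}\label{eq:base}
k_1=k_0+k_2.
\end{equation}
Every permutation of $\ZZ/3\ZZ$ is affine. A triple of permutations preserves \eqref{eq:base} if and only if the three slopes agree and the translation parts satisfy \eqref{eq:base}. These triples form a group of order $18$, which contains the image of $W^+$ in $W(A_2)^3$.

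By Lemma~\ref{lem:Phi0}, every $w\in W^+$ preserves the flex roots of $\Psi$ and of $\Psi'$. It also satisfies
\begin{equation}\label{eq:comm}
w(\iota_\alpha\beta)=\iota_{w\alpha}(w\beta)\qquad(\alpha\in\Phi_0,\ \beta\in\Psi\cup\Psi').
\end{equation}
Indeed, this holds for the ordinary roots, and these span the same space as $\Psi\cup\Psi'$.

Write $\Psi=\{\pm e_i\pm e_j:1\leq i<j\leq4\}$ in such a way that the flex roots are the $e_i-e_j$ with $i,j\leq3$. Their stabilizer in $W(D_4)$ is $\mathfrak S_3\times\{\pm1\}$, where $\mathfrak S_3$ permutes $e_1,e_2,e_3$. The element $\sigma\in W^+$ has order three and moves the flex lines, so it acts as a $3$-cycle. The same description applies to $\Psi'$.

Suppose that $w\in W^+$ acts trivially on the three $\Phi_i$. By \eqref{eq:comm}, it commutes with every $\iota_\alpha$ on $\Psi\cup\Psi'$. So $w$ is determined by its restriction to $\Psi$. This restriction commutes with $\sigma$, which is a product of two of the $\iota_\alpha$. It therefore lies in the group $\langle\sigma\rangle\times\{\pm1\}$ of order six. Hence $|W^+|$ divides $18\cdot6$.
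\end{proof}

We turn to the lower bound. Put $k=\QQ(\omega,\sqrt r)$, and fix $p,q$ as in Table~\ref{tab:curves}. The extension $k(p,q)/k$ is Galois. Its degree $e$ divides $9$, and it equals the degree appearing in Theorem~\ref{thm:B}(2), since $p^{-3}=4r+4$ and $(q/p)^3=r$.

\begin{proposition}\label{prop:lower}
If $X_r$ has Picard number $17$, then $W^+$ contains a subgroup of order $3e$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an automorphism of $\CC$ over $k$, with $\gamma(p)=\omega^ip$ and $\gamma(q)=\omega^jq$. Since $X$ is defined over $k$, conjugation by $\gamma$ gives an isometry $\gamma_*$ of $\NS(X)$ that preserves $K$ and the ample cone. By Table~\ref{tab:curves}, $\gamma_*$ acts trivially on the $\Phi_n$. It acts on $\Psi$ as $\sigma_1^i\sigma_2^j$, and on $\Psi'$ as $\sigma_1^j\sigma_2^i$.

Put $h=\gamma_*\circ(\sigma_1^{-i}\sigma_2^{-j})^*$. This isometry preserves the ample cone. It acts trivially on $\Psi$, as $\sigma^{j-i}$ on $\Psi'$, and by a rotation of order one or three on each $\Phi_n$. Recall that $\sigma\in W$. So there is a unique $w_\gamma\in W$ that agrees with $h$ on the root lattice $R\subset N$, and $w_\gamma^3=1$. We claim that $w_\gamma\in W^+$.

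To control $h$ on the orthogonal complement of $R$, we use the surface $Z$. By Theorem~\ref{thm:K3}, $N/R$ is the Mordell--Weil group of
\[\sy^2=\sx^3+t^3(t+1)^2Q^2,\qquad Q=(t+r)(t+1/r)=(t+1)^2+\frac{(r-1)^2}r\,t.\]
This group has rank $16-14=2$. It has no $2$-torsion, because $t^3(t+1)^2Q^2$ is not a cube in $\CC(t)$. Let $\chi\colon N\to(\ZZ/2\ZZ)^4$ be the natural map to the discriminant group of $\ZZ\Psi\oplus\ZZ\Psi'$. It vanishes on $R$, and it sends a section to the components that it meets in the two fibres of type $I_0^*$. The section
\[\sx=-tQ,\qquad\sy=\frac{r-1}{\sqrt{-r}}\,t^2Q\]
passes through the singular point of the Weierstrass model over $t=0$. So there is an $x\in N$ with $\chi(x)\neq0$.

The isometry $h_1=w_\gamma^{-1}h$ of $N$ fixes $R$ pointwise. It acts with finite order on the rank two lattice $R^\perp$, so $h_2=h_1^4$ has order one or three. Suppose that the order is three. Then $x+h_2x+h_2^2x$ is a torsion element of $N/R$. It has odd order, so it is killed by $\chi$. But $\chi\circ h_2=\chi$, so its image is $3\chi(x)\neq0$. This contradiction shows that $h_1^4=1$. Since $h_1$ fixes all roots, it commutes with $w_\gamma$. Hence $h^4=w_\gamma^4=w_\gamma$ on $\NS(X)$, which proves the claim.

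The map $\gamma\mapsto w_\gamma$ is a homomorphism $\operatorname{Gal}(k(p,q)/k)\to W^+$. It is injective, as one sees from the action on $\Phi_1$ and $\Phi_2$. Its image commutes with $\sigma$ and acts trivially on $\Psi$, while $\sigma$ does not. Together with $\sigma$, it generates a group of order $3e$.
\end{proof}

When $P(r)=0$, the additional incidences of Lemma~\ref{lem:Phi1} leave no room for elements of $W^+$ other than automorphisms.

\begin{proposition}\label{prop:special}
If $P(r)=0$, then $W^+=\langle\sigma,\varepsilon\rangle$.
\end{proposition}

\begin{proof}
Label the nine ordinary lines $\omega^jq\,y_1+\omega^ip\,y_2=1$ of $\Psi'$ by $(i,j)\in(\ZZ/3\ZZ)^2$. The orbits of $\sigma$ are the level sets of $i+j$. In the coordinates used in the proof of Proposition~\ref{prop:upper}, these orbits are given by the roots $\pm(e_n+e_{n'})$, the roots $\pm(e_n+e_4)$ and the roots $\pm(e_n-e_4)$, with $n,n'\leq3$. Each orbit is stable under $\mathfrak S_3\times\{\pm1\}$. So if $w\in W^+$ sends $(i,j)$ to $(i',j')$, then $i'+j'=i+j$.

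By Lemma~\ref{lem:Phi1}, the line $(i,j)$ is concurrent with exactly one pair formed by a line of $\Phi_1$ and a flex line of $\Psi$. The first of these is indexed by $j$ and the second by $i-j$. Since $w$ preserves concurrency, $j'$ depends only on $j$, and $i'-j'$ depends only on $i-j$. Write $j'=\lambda j+\kappa$ with $\lambda=\pm1$. Modulo $3$ we have
\[i'-j'=i+j+j'=(i-j)+(\lambda-1)j+\kappa,\]
so $\lambda=1$. Thus $w$ acts on the nine lines as a power of $\sigma$. After multiplying $w$ by a power of $\sigma$, we may assume that it fixes all of them.

Then $w$ also fixes the lines of $\Phi_1$ and the flex lines of $\Psi$. Hence it acts on each of $\Psi$ and $\Psi'$ by a sign. The involution $\iota_\alpha$ sends $py_1+qy_2=1$ to $\xi^{-1}qy_1+\xi py_2=1$, and this line determines $\xi$. By \eqref{eq:comm}, $w$ therefore fixes the lines of $\Phi_0$, and by \eqref{eq:base} it fixes those of $\Phi_2$. So $w$ is trivial on the $\Phi_n$. As in the proof of Proposition~\ref{prop:upper}, it is then determined by its sign on $\Psi$. The two signs are realized by $1$ and $\varepsilon$.
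\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assertion (1) is Proposition~\ref{prop:upper}, and (3) follows from Proposition~\ref{prop:special}. In the situation of (2), the order of $W^+$ is even, and it is divisible by $3e$ by Proposition~\ref{prop:lower}. So $e$ divides $i(r)$.

All transcendental numbers are conjugate under $\Aut(\CC)$, and conjugation preserves Picard numbers. By Proposition~\ref{prop:DLM}(4), the Picard number is thus $17$ for every transcendental $r$. In this case $r$ and $4r+4$ are independent modulo cubes in $\QQ(\omega,r)$, so $e=9$.
\end{proof}

\section{Surfaces with a nontrivial automorphism}\label{sec:all}

We return to an arbitrary surface $S$. To prove Theorem~\ref{thm:C}, we show that a nontrivial automorphism forces the existence of a root. We then show that the reflection in a suitable root does not come from an automorphism, even up to sign.

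\begin{lemma}\label{lem:exists}
If $K$ is ample and $\Aut(S)\neq1$, then $S$ has a root.
\end{lemma}

\begin{proof}
Let $\varphi$ be an automorphism of prime order $\ell$, written as in Proposition~\ref{prop:DLM}(1). Suppose that it is of the second kind. Then $\ell=2$. Since $A$ is not scalar, $\varphi$ has eigenvalues $1,-1$ on both $\langle y_1,y_2\rangle$ and $\langle z_3,z_4\rangle$. Let $y_-,z_-$ be the anti-invariant eigenvectors. The nonzero sextic $f-\varphi^*f$ is anti-invariant, so it lies in $(y_-,z_-)$, and Lemma~\ref{lem:roots}(2) gives a root.

Suppose now that $\varphi$ is of the first kind. We may assume that it multiplies $y_1,y_2,z_3,z_4$ by $\ell$-th roots of unity $s,u,\mu,\nu$. Since $C$ and $D$ are coprime, each of $y_1^3$ and $y_2^3$ occurs in $f$ or in $g$.

\emph{Case 1: $\mu^2=\nu^2=1$.} Then $s^3=u^3=1$, so the same matrix preserves both equations of $X_r$. The pairs of invariant sextics that define a smooth surface in the smooth locus of $\PP(1,2,2,3,3)$ form a connected family. So $\varphi$ acts on the lattice $L$ and on the line $\HH^{2,0}$ as it does for $X_r$. Up to taking a power, $\varphi$ is one of
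\[\varepsilon_1,\quad\varepsilon_2,\quad\sigma_1,\quad\sigma_2,\quad\sigma_1\sigma_2,\quad\varepsilon,\quad\sigma.\]
The first five act nontrivially on $\HH^{2,0}$, so $L^\varphi$ is of type $(1,1)$. On $X_r$ they fix the roots of $\Psi',\Psi,\Phi_2,\Phi_1,\Phi_0$, respectively. The last two act trivially on $\HH^{2,0}$, so $(L^\varphi)^\perp$ is of type $(1,1)$. On $X_r$ this lattice contains $\Psi$ for $\varepsilon$ and $\Phi_0$ for $\sigma$. In all seven cases $S$ has a root.

In the remaining cases we may assume by symmetry that $\nu^2\neq1$, so that $\ell$ is odd. If $s=u$, then $s^3=\nu^2\neq1$, and $A$ is a scalar of order $\ell\geq5$. This contradicts Proposition~\ref{prop:DLM}(1). Hence $s\neq u$.

\emph{Case 2: $\nu^2\neq1$ and $\ell=3$.} The invariant monomials $y_1^3,y_2^3$ do not occur in $g$. So they occur in $f$, and $\mu=1$. The monomials $y_1^2y_2$ and $y_1y_2^2$ have different characters, so we may assume that $D$ is a multiple of $y_1^2y_2$. At the point of $X$ with $x_0=y_1=z_4=0$, the gradient of $g$ vanishes unless $y_2$ occurs in $b$. As $X$ is smooth, it does occur. Thus $u=\nu^2=s^2u$, and $s=1$. The only non-invariant variables are then $y_2$ and $z_4$. Since $g$ is not invariant, it lies in $(y_2,z_4)$, and Lemma~\ref{lem:roots}(2) applies.

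\emph{Case 3: $\nu^2\neq1$ and $\ell\geq5$.} The four cubic monomials in $y_1,y_2$ have distinct characters. So we may assume that $C=y_1^3$ and $D=y_2^3$. Smoothness at the point $x_0=y_1=z_3=0$ forces $y_2$ to occur in $a$. Symmetrically, $y_1$ occurs in $b$. Hence $\mu^2=s^3=\nu u$ and $\nu^2=u^3=\mu s$, which give $s^6=u^5$ and $u^6=s^5$. It follows that $su=1$ and $\ell=11$, and that $(s,u,\mu,\nu)=(\zeta^2,\zeta^{-2},\zeta^3,\zeta^{-3})$ for a primitive eleventh root of unity $\zeta$. The characters of $f$ and $g$ are $\zeta^6$ and $\zeta^{-6}$. In the chart $x_0=1$, neither equation has a constant term and $f$ has no linear term. So $X$ is singular at the origin, and this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $K$ is not ample, let $v$ be the class of a $(-2)$-curve. Otherwise let $v$ be a root given by Lemma~\ref{lem:exists}. The reflection $s_v$ is a Hodge isometry of $L$. We show that no automorphism $\varphi$ acts on $L$ as $\pm s_v$. Such a $\varphi$ would be nontrivial and of finite order. Its fixed locus would be a disjoint union of points and smooth curves, whose Euler number is given by the Lefschetz formula. We choose generators of the canonical ring that are eigenvectors of $\varphi$.

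Suppose that $\varphi$ acts as $-s_v$. Then $e(\Fix\varphi)=3-18=-15$. Let $\Gamma$ be a fixed curve. Then $\varphi$ acts on $K|_\Gamma$ by a scalar $\lambda$. Since $\varphi\neq1$, some generator of degree $n\leq3$ has an eigenvalue different from $\lambda^n$. This generator vanishes on $\Gamma$, so $K\cdot\Gamma\leq3$.

The class of $\Gamma$ lies in $\QQ K\oplus\QQ v$, which is anisotropic of signature $(1,1)$. Since distinct fixed curves are disjoint, at most one has positive square and at most one has negative square. Now $e(\Gamma)=-K\cdot\Gamma-\Gamma^2$. This is at least $-12$ in the first case, by the Hodge index theorem, and at least $-2$ in the second. So $e(\Fix\varphi)\geq-14$, a contradiction.

Suppose that $\varphi$ acts as $s_v$. It cannot send an effective class to its negative, so $K$ is ample. We have $e(\Fix\varphi)=3+18=21$, and $\varphi$ acts trivially on $\HH^{2,0}$. The canonical curve $K_0=\{x_0=0\}$ is integral of arithmetic genus two.

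At a fixed point outside $K_0$, the differential of $\varphi$ has determinant one, so the point is isolated. These points are the base points outside $K_0$ of the subsystem of $|3K|$ spanned by the non-invariant eigenvectors. The fixed part of this subsystem is therefore a multiple of $K_0$, and there are at most $(3K)^2=9$ such points.

If $K_0$ is fixed pointwise, it contributes $-2$ to the Euler number. Otherwise, let $g_0$ be the genus of its normalization. Then $K_0$ contains at most $(2g_0+2)+(2-g_0)\leq6$ fixed points. So $e(\Fix\varphi)\leq15$, again a contradiction.
\end{proof}

Two questions about the ample cone remain open. The first is whether $i(r)$ equals $9$ or $18$ for transcendental $r$. The incidences used in Proposition~\ref{prop:upper} and the conjugations used in Proposition~\ref{prop:lower} leave a factor of two undetermined. The second is to list all $r$ with $\Aut(X_r)=\OP(L)$. By Theorem~\ref{thm:B}, this set consists of algebraic numbers and contains the roots of $P$. It also contains their inverses, since $X_r\simeq X_{1/r}$. We do not know whether it is finite.

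\end{document}
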